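# A short proof that WISC can fail in a well-pointed topos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roberts proved that if ETCS is consistent, then so is the theory of a well-pointed topos with natural numbers object in which the weak choice principle WISC fails. His proof uses the actions of a proper-class-sized topological group and Shulman's stack semantics. We construct such a topos directly, from actions of subgroups of $\mathbb Z$. It has power objects by Bézout's identity, and WISC fails in it because there are infinitely many primes.

## 1. Introduction

Let WPT be the classical first-order theory of a well-pointed topos with natural numbers object (nno). Here a *topos* is a category with finite limits and power objects [5, A2.1]. It is *well-pointed* if $1$ is a generator and $0\not\cong 1$. Lawvere's set theory ETCS is WPT together with the axiom of choice.

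The axiom WISC is due to Bartels and Shulman. Like Roberts [8], we use Dorais's formulation.

> **WISC.** For every set $X$ there is a set $Y$ such that, for every surjection $q\colon Z\to X$, there is a map $s\colon Y\to Z$ with $qs$ surjective.

The original formulation asks for a set-indexed family of surjections $Y_i\to X$ such that, for every surjection $q\colon Z\to X$, some member of the family factors through $q$. This implies the statement above: take $Y=\coprod_i Y_i$ and extend a map $Y_i\to Z$ by a constant. So refuting Dorais's formulation refutes both.

### Previous results

- Van den Berg [1, 2] showed that WISC fails in Gitik's model of ZF [3]. That model requires large cardinals.
- Karagila [6] removed the large cardinals, using a symmetric submodel of a class-forcing extension.
- Roberts [8] proved that the consistency of ETCS implies that of WPT + ¬WISC. He builds a topos $\mathcal Z\mathbf{set}$ from the topological groups $\mathbb Z^\alpha$, for all ordinals $\alpha$. This topos is not well-pointed, so he interprets WPT in it through the stack semantics [9]. He then uses local connectedness to reduce the failure of WISC to a computation of orbits in fibre products.

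The first two results concern the stronger theory ZF and start from stronger hypotheses. We do not reprove them. For the third, Roberts's proof is the simplest that I know of.

### What is new

We give a new construction and a simpler proof of Roberts's main result, with no extra hypothesis.

**Theorem A.** *Over any model of WPT, the category $\mathcal E$ defined in §2 is a model of WPT in which WISC fails for $X=\mathbb N$. Hence if ETCS is consistent, so is WPT + ¬WISC.*

Since the axiom of choice implies WISC, it follows that WISC is independent of WPT.

The whole proof is in §§2–3. The category $\mathcal E$ is itself well-pointed, so WISC needs no translation into an internal language, and no soundness theorem is invoked. The proof uses no ordinals, topological groups, geometric morphisms or forcing. We check the axioms directly from their definitions.

Two ideas are borrowed. Admitting every function that is invariant under a sufficiently large subgroup is the idea behind Fraenkel–Mostowski models [4, Ch. 4]. Covering $\mathbb N$ by longer and longer cycles, rotated by a symmetry that $Y$ does not involve, is Roberts's idea; Karagila also uses such an unused symmetry. Where they take a new ordinal, we take a new prime.

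Roberts also states his result in internal form, and deduces that his topos is not predicative in the sense of [1]. Section 4, which is not needed for Theorem A, gives short proofs of these statements, both for $\mathcal E$ and for his own topos.

### Conventions

We work in an arbitrary model of WPT. The words "set", "function" and "integer" refer to that model. As usual, we may reason with elements, use induction, and form products, power sets, and subsets defined by formulas with bounded quantifiers [7, VI.10]. We use neither choice nor replacement.

## 2. The topos

Let $N\ge1$ be an integer. An **$N$-set** is a set $X$ with an action of the additive group $N\mathbb Z$, written $x\mapsto\sigma^m x$ for $m\in N\mathbb Z$, such that

$$\text{every } x\in X \text{ is fixed by } \sigma^{N^k} \text{ for some } k\ge 1 .$$

The exponent $k$ may depend on $x$. A $1$-set is just a set with the trivial action.

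Call a positive integer $m$ a **period** of an element $x$, a subset $A$, or a function $f$ if $\sigma^m$ is defined on the sets concerned and, respectively,

$$\sigma^m x=x,\qquad \sigma^m A=A,\qquad \sigma^m f=f\sigma^m .$$

Something that has a period is **periodic**. Positive multiples of periods are periods, so finitely many periodic things have a common period. In particular, composites of periodic functions are periodic.

**Definition.** The objects of $\mathcal E$ are the $N$-sets, for all $N\geq 1$, with $N$ part of the data. The arrows are the periodic functions.

If a subset of an $N$-set has period $m$, then it is an $m$-set under the restricted action, because $N^k$ divides $m^k$. Its inclusion is an arrow of $\mathcal E$.

**Lemma 1.** *If a subset $A$ of an $N$-set $X$ has period $m$, then it also has period $N^m$.*

*Proof.* Let $x\in X$, and let $N^k$ be a period of $x$. Every prime factor of $\gcd(m,N^k)$ divides $N$ and occurs in this gcd with exponent at most $m$. So the gcd divides $N^m$, and Bézout's identity gives integers $a,b$ with $N^m=am+bN^k$. Therefore $\sigma^{N^m}x=\sigma^{am}x$, which lies in $A$ if and only if $x$ does. ∎

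**Proposition 2.** *$\mathcal E$ is a well-pointed topos with nno, and its epimorphisms are the surjective arrows.*

*Proof.*

*Finite limits* are computed as for sets. The one-point $1$-set is terminal. The product of an $N$-set and an $M$-set is their cartesian product with the diagonal action of $NM\mathbb Z$. The equalizer of $f$ and $g$ is the periodic subset $\{x: f(x)=g(x)\}$. In each case, a common period of the given arrows is a period of the mediating function.

*Well-pointedness.* Every element of an object $X$ is periodic, so it defines an arrow $1\to X$. Hence $1$ is a generator, and the monomorphisms are the injective arrows. The empty set is initial and is not isomorphic to $1$.

*Subobjects.* The image of an arrow is a periodic subset, and the inverse of a periodic bijection is periodic. So the subobjects of $X$ correspond exactly to its periodic subsets, and pullback is inverse image.

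*Power objects.* For an $N$-set $X$, let $PX$ be the set of its periodic subsets. Since $N\mathbb Z$ is abelian, it acts on $PX$ by taking images. By Lemma 1, $PX$ is an $N$-set. The membership relation is invariant under the diagonal action, so it is a subobject of $X\times PX$.

Let $R\subseteq X\times Y$ be periodic, and put $r(y)=\{x:(x,y)\in R\}$. For every period $m$ of $R$ we have

$$r(\sigma^m y)=\sigma^m r(y).$$

Taking $m$ to be a period of $y$ as well shows that $r(y)\in PX$. The same identity then says that $r\colon Y\to PX$ is an arrow. It is the only function along which membership pulls back to $R$. Thus $PX$ is a power object.

*Natural numbers.* Regard $\mathbb N$ as a $1$-set. Given $x\in X$ and an arrow $f\colon X\to X$, there is a unique function $h\colon\mathbb N\to X$ with $h(0)=x$ and $h(n+1)=f(h(n))$. By induction, a common period of $x$ and $f$ is a period of every $h(n)$, and hence of $h$.

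*Epimorphisms.* Surjective arrows are epic. Conversely, let $f$ be epic. The characteristic function of its image is an arrow into the $1$-set $\{0,1\}$. It has the same composite with $f$ as the constant function $1$, so it equals that constant. Hence $f$ is surjective. ∎

## 3. The failure of WISC

**Proposition 3.** *For every object $Y$ of $\mathcal E$ there is a surjective arrow $q\colon Z\to\mathbb N$ such that $qs$ is bounded for every arrow $s\colon Y\to Z$.*

*Proof.* Let $Y$ be an $N$-set, and let $p$ be a prime not dividing $N$. Put

$$Z=\{(n,a)\in\mathbb N^2: a<p^n\},\qquad \sigma^m(n,a)=\bigl(n,\ (a+m)\bmod p^n\bigr)\quad(m\in p\mathbb Z).$$

This is a $p$-set, since $(n,a)$ has period $p^{n+1}$. The projection $q(n,a)=n$ is a surjective arrow.

Let $s\colon Y\to Z$ have period $m$. Take any $y\in Y$, with period $N^k$ say, and write $s(y)=(n,a)$. Then $mN^k$ is a period of both $s$ and $y$, and hence of $(n,a)$. So $p^n$ divides $mN^k$. As $p\nmid N$, it follows that $p^n$ divides $m$. Thus $qs(y)=n<m$ for every $y$. ∎

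**Proof of Theorem A.** By Proposition 2, $\mathcal E$ is a model of WPT. By Proposition 3, no object $Y$ witnesses WISC for $X=\mathbb N$. A model of ETCS is in particular a model of WPT, so the consistency statement follows. ∎

## 4. The internal statements

### Roberts's topos

We recall the definition from [8]. For an ordinal (well-ordered set) $\alpha$, give $\mathbb Z^\alpha$ the group topology with basic open subgroups

$$U_{F,m}=\{g: m\mid g(i)\text{ for all } i\in F\}\qquad(F\subseteq\alpha\text{ finite},\ m\ge1).$$

An object of $\mathcal Z\mathbf{set}$ is a $\mathbb Z^\alpha$-set with open stabilizers, for some $\alpha$. For $\beta\geq\alpha$ it is regarded as a $\mathbb Z^\beta$-set through the restriction map $\mathbb Z^\beta\to\mathbb Z^\alpha$. The arrows are the equivariant functions.

For fixed $\alpha$ this is the standard Boolean topos of continuous actions [5, A2.1]. Its finite limits are computed as for sets, its epimorphisms are the surjections, and its nno is $\mathbb N$ with the trivial action. Its power objects consist of the subsets with open stabilizer. The restriction maps are continuous open surjections, so enlarging $\alpha$ changes neither equivariance nor the openness of a stabilizer. Any finitely many objects lie at a common stage. Hence $\mathcal Z\mathbf{set}$ is a Boolean topos with the same description.

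**Theorem B.** *The negation of WISC is valid in the stack semantics of $\mathcal E$ and of $\mathcal Z\mathbf{set}$. Neither is a predicative topos.*

*Proof.* We use only the defining clauses of the stack semantics [9, §7]:

- A universal statement forced by $U$ applies to all data over $U$.
- An existential statement forced by $U$ has a witness after pullback along some epimorphism onto $U$.
- $\neg\varphi$ is valid when only initial objects force $\varphi$.

Since epimorphisms in a topos are stable under pullback, an arrow is forced to be epic exactly when it is epic.

Suppose that a non-initial object forces WISC. Take $X$ to be the pullback of $\mathbb N$, and test the resulting witness against pullbacks of epimorphisms $Z\to\mathbb N$. This gives:

> $(*)$ There is an arrow $Y\to V$, with $V$ non-initial, with the following property. For every epimorphism $q\colon Z\to\mathbb N$ there are an epimorphism $T\to V$ and an arrow $l\colon T\times_VY\to Z$ such that $(\mathrm{pr}_1,ql)\colon T\times_VY\to T\times\mathbb N$ is epic.

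We refute $(*)$ in each topos.

*In $\mathcal E$.* Pick $v\in V$, and let $q$ be given by Proposition 3 for the fibre $Y_v$. Take $T$ and $l$ as in $(*)$, and pick $t\in T$ over $v$. Then $s=l(t,-)\colon Y_v\to Z$ is an arrow with $qs$ surjective, a contradiction.

*In $\mathcal Z\mathbf{set}$.* Choose $\alpha$ such that $Y$ and $V$ are $\mathbb Z^\alpha$-sets. Let $g\in\mathbb Z^{\alpha+1}$ act on $Z=\coprod_n\mathbb Z/2^n\mathbb Z$ by adding $g(\alpha)$, and let $q$ send the $n$th summand to $n$. Take $T$ and $l$ as in $(*)$, at some stage $\beta>\alpha$, and pick $t\in T$. Its stabilizer contains some $U_{F,m}$.

Let $g\in\mathbb Z^\beta$ have value $m$ at $\alpha$ and $0$ elsewhere. Then $g$ fixes $t$ and every element of $Y$, so it fixes every value $l(t,y)$. Therefore $2^{ql(t,y)}$ divides $m$, and $ql(t,y)<m$. So $(t,m)$ is not in the image of $(\mathrm{pr}_1,ql)$, a contradiction.

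Finally, a predicative topos has, by definition, a family of covers $(Y_i\to\mathbb N)_{i\in I}$ that satisfies the original formulation of WISC in the internal logic [1, §§3, 6]. In a Boolean topos, the extension by a constant described in §1 is valid internally. It gives $(*)$ with $V=1$ and $Y=\coprod_iY_i$. So neither topos is predicative. ∎
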